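\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ES}{\mathcal{E}_S}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Staggered Adoption DiD Designs with Latent Treatment Timing: Sharp Bounds and Optimal Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Average Treatment Effect (ATE) of true switchers in staggered Difference-in-Differences designs whose recorded adoption dates may be wrong. Augustin, Gutknecht and Liu (2025) obtain an asymptotically normal estimator of this parameter when treatment starts at most one period early, effects are non-zero, already treated comparison groups always exist, and timing is unrelated to effects. We remove the first three conditions and determine what can be learned without the fourth. For dating errors of any length and sign, we derive the sharp identified set. We construct an estimator and a uniformly valid confidence interval whose precision is optimal, up to a constant, at every non-degenerate distribution, and we compute the optimal rate. In the regular case we attain the semiparametric efficiency bound. For panel data in which timing may depend on effects, we give sharp bounds, valid inference, and an exact condition for point identification under full support.
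\end{abstract}

\section{Introduction}

Staggered Difference-in-Differences (DiD) designs compare groups that take up a policy at different dates, and they presume that these dates are known. Often they are not. A reform may be applied before it enters the records, agents may act as soon as it is announced, or implementation may trail the legal date by years. The effect at the time of actual adoption, the Average Treatment Effect (ATE) of \emph{true switchers}, must then be recovered without seeing who switches when.

\citet{AGL}, henceforth AGL, introduce this parameter. Their main result, Proposition 6, gives an estimator that is $\sqrt G$-consistent and asymptotically normal with $G$ independent groups. Besides Parallel Trends (PT) for untreated outcomes, it rests on four conditions:
\begin{enumerate}
\item[(a)] The true date is the recorded date or the period before it.
\item[(b)] The effect in that earlier period is non-zero for every cohort.
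\item[(c)] Every cohort has an already treated comparison group, and treated outcomes satisfy PT. This requires groups that are treated from the first period on.
\item[(d)] True timing is unrelated to treatment effects (homogeneity).
\end{enumerate}
AGL remark that (a) can be relaxed and that (b) can be weakened by trimming periods, but they develop no distribution theory for these cases. We dispense with (a)--(c) and determine what survives without (d).

Our first contribution concerns identification. The true date may lie anywhere in a window around the recorded one, and the window may be the whole sample after the first period. PT for treated outcomes may be imposed from some date onwards or not at all. We obtain the sharp identified set, in closed form when cell sizes are constant over time.

Our second and main contribution concerns estimation and inference. We construct an estimator and a confidence interval that is valid uniformly over the whole model. The estimation error and the length of the interval are of an order $r_G$ that adapts to the unknown distribution. We prove that no uniformly valid interval has smaller order, even at a single non-degenerate distribution. In the design of AGL, with $\tau_{e,t}$ the effect in period $t$ for the cohort recorded to adopt at $e$,
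\begin{equation}\label{eq:simple}
r_G\asymp \frac1{\sqrt G}+\sum_e\frac{|\tau_{e,e}|}{1+\sqrt G\,|\tau_{e,e-1}|}.
\end{equation}
Condition (b) is thus not necessary for the parametric rate, which also holds when the policy has no effect at all. Neither is it a technicality: if $\tau_{e,e-1}=0\ne\tau_{e,e}$, no estimator is consistent over the model. When (b) and (c) hold, we extend the normal limit of AGL to arbitrary windows and lower the variance to the efficiency bound.

Our third contribution is to drop (d) in panel data. If PT holds along true adoption dates, the ATE of true switchers has finite sharp bounds under arbitrary selection on gains, and a confidence interval is obtained from two linear programs. Under full support, the bounds meet if and only if treated and untreated outcomes are known to share one trend within each window. Homogeneity therefore cannot be removed without losing point identification in general.

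The paper draws on three literatures. The first is DiD with imperfect treatment data. \citet{CS} handle limited anticipation by moving the base period. \citet{DK} bound the effect on the treated under misclassification in two periods, and \citet{Gong} and \citet{Fen} bound it under restrictions on anticipation. These papers do not target the effect at the latent adoption date. The idea of recovering the share of early adopters from comparisons with both untreated and treated groups is due to AGL. The second literature concerns weak identification. Our interval combines projection \citep{Fieller,Dufour} with a split of the significance level \citep{RSW}, and our lower bound uses the modulus-of-continuity method of \citet{DL} and \citet{Low}. The third concerns moment models. The efficiency argument follows \citet{Cham} and, for correctly dated DiD designs, \citet{CSX}. The duality in Section \ref{sec:het} is an instance of the approach to latent variables of \citet{EGH}, \citet{BMM} and \citet{Sch}.

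Section \ref{sec:setup} sets out the model and Section \ref{sec:id} studies identification. Section \ref{sec:est} contains the main results, Section \ref{sec:het} removes homogeneity, and Section \ref{sec:con} concludes. Proofs are in the Appendix.

\section{Setup}\label{sec:setup}

We use the framework of AGL, which extends that of \citet{CH}. There are $G$ groups and a fixed number $T$ of periods, and cell $(g,t)$ contains a nonrandom number $N_{g,t}$ of units. Unit $i$ has potential outcomes $Y_{i,g,t}(0)$ and $Y_{i,g,t}(1)$, with effect $\Delta_{i,g,t}=Y_{i,g,t}(1)-Y_{i,g,t}(0)$. It has a latent binary treatment status $D^*_{i,g,t}$ and a latent indicator $S^*_{i,g,t}\le D^*_{i,g,t}$ of switching into treatment at $t$. We observe $Y_{i,g,t}=Y_{i,g,t}(D^*_{i,g,t})$ and the recorded adoption date $E_g\in\mathcal E\subseteq\{1,\dots,T,\infty\}$, which defines the group's cohort.

Omitting $i$ denotes a cell average. For example, $(D^*\Delta)_{g,t}$ is the average of $D^*_{i,g,t}\Delta_{i,g,t}$ over the cell. Let $\dot Y_{g,t}=Y_{g,t}-Y_{g,t-1}$ and $\dot Y_g=(\dot Y_{g,t})_{t=2}^T$. Cohort sizes and cohort averages are
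\[
n_{e,t}=\frac1G\sum_gN_{g,t}\Pr(E_g=e),\qquad
\langle Z_g\rangle_{e,t}=\frac1{Gn_{e,t}}\sum_gN_{g,t}\,\E[\I\{E_g=e\}Z_g].
\]
The treated share, the switching share and the average effect are
\[
\lambda_{e,t}=\langle D^*_{g,t}\rangle_{e,t},\qquad \pi_{e,t}=\langle S^*_{g,t}\rangle_{e,t},\qquad \tau_{e,t}=\langle\Delta_{g,t}\rangle_{e,t}.
\]

\begin{assumption}[Independent Groups and Moments]\label{A1}
The variables of different groups are independent, and potential outcomes are integrable. For all $g$, $t$ and $e\in\mathcal E$, we have $1\le N_{g,t}\le\bar N$, $G^{-1}\sum_g\Pr(E_g=e)\ge\underline p>0$ and $\E\|\dot Y_g\|^4\le M$.
\end{assumption}

\begin{assumption}[Adoption Windows]\label{A2}
Each cohort has known integers $0\le a_e<b_e\le T+1$ such that its units have $D^*_{i,g,t}=0$ for $t\le a_e$ and $D^*_{i,g,t}=1$ for $t\ge b_e$. Each cohort is never treated ($a_e=T$), always treated ($b_e=1$), or switching ($1\le a_e<b_e\le T$). There is a never treated cohort, and the set $\ES$ of switching cohorts is nonempty. Finally, $\pi_{e,t}=\lambda_{e,t}-\lambda_{e,t-1}$ for $t\ge2$.
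\end{assumption}

\begin{assumption}[Parallel Trends]\label{A3}
There are a known date $t_1$ with $\min_eb_e\le t_1\le T$ and numbers $\gamma^0_t,\gamma^1_t$ such that, for all $g$,
\[
\E[Y_{g,t}(d)-Y_{g,t-1}(d)\mid E_g]=\gamma^d_t
\]
holds for $d=0$ and $t\ge2$, and for $d=1$ and $t>t_1$.
\end{assumption}

We call $W_e=\{a_e+1,\dots,b_e\}$ the window of cohort $e\in\ES$.

\begin{assumption}[Homogeneity]\label{A4}
For $e\in\ES$ and $t\in W_e$,
\[
\langle(D^*\Delta)_{g,t}\rangle_{e,t}=\lambda_{e,t}\tau_{e,t},\qquad \langle(S^*\Delta)_{g,t}\rangle_{e,t}=\pi_{e,t}\tau_{e,t}.
\]
\end{assumption}

Correct dating corresponds to $W_e=\{e\}$, and AGL take $W_e=\{e-1,e\}$. With $W_e=\{2,\dots,T\}$, the records reveal only that a group switches at some point. The last part of Assumption \ref{A2} is automatic in a balanced panel with absorbing treatment. The choice $t_1=T$ imposes no PT on treated outcomes.

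For large $G$, the hypotheses of Proposition 6 in AGL imply ours with $t_1=1$. Their Assumptions 7 and 9--12 give the windows, 15--16 give PT, and 12--13 give a unit-level version of Assumption \ref{A4}. Their Assumptions 14, 17 and 18 give Assumption \ref{A1} and the existence of never and always treated cohorts.

Let $\mathcal P_G$ be the class of distributions $P$ that satisfy Assumptions \ref{A1}--\ref{A4} for given windows, $t_1$, and constants $(T,\bar N,\underline p,M)$. The constants $C$, and those implicit in $\asymp$, do not depend on $P$ or $G$. We say that $P$ has \emph{common cohort means} if $\mu_e=\E[\dot Y_g\mid E_g=e]$ does not depend on $g$, as is the case for i.i.d.\ groups.

The ATE of true switchers is\footnote{AGL use the expectation of the ratio. Under their moment condition the two definitions differ by $O(1/G)$; see Appendix \ref{app:A}.}
\[
\delta=\frac{\E\sum_{i,g,t\ge2}S^*_{i,g,t}\Delta_{i,g,t}}{\E\sum_{i,g,t\ge2}S^*_{i,g,t}}
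=\frac{\sum_{e\in\ES}\sum_{t\in W_e}n_{e,t}\pi_{e,t}\tau_{e,t}}{\sum_{e\in\ES}\sum_{t\in W_e}n_{e,t}\pi_{e,t}},
\]
where the second equality uses Assumptions \ref{A2} and \ref{A4}.

\section{Identification Analysis}\label{sec:id}

\subsection{Reduced Form}

The trend $\gamma^0_t$ is the mean of $\dot Y_{g,t}$ in cohorts with $a_e\ge t$. For $t>t_1$, the trend $\gamma^1_t$ is its mean in cohorts with $b_e<t$. Put $X^d_{g,t}=\dot Y_{g,t}-\gamma^d_t$ and $k_e=\min\{b_e,\max\{t_1,a_e+1\}\}$. By PT, in cohort $e$ the sum $\sum_{s=a_e+1}^tX^0_{g,s}$ has the same mean as $(D^*\Delta)_{g,t}$. For $t\ge k_e$, the sum $\sum_{s=t+1}^{b_e}X^1_{g,s}$ has the same mean as $((1-D^*)\Delta)_{g,t}$. Hence
\begin{align}
A_{e,t}&:=\Big\langle\sum_{s=a_e+1}^tX^0_{g,s}\Big\rangle_{e,t}=\lambda_{e,t}\tau_{e,t},&&t\in W_e,\label{eq:A}\\
\tau_{e,t}&=A_{e,t}+\Big\langle\sum_{s=t+1}^{b_e}X^1_{g,s}\Big\rangle_{e,t},&&k_e\le t\le b_e.\label{eq:tau}
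\end{align}
The identified vector $m$ collects, for $e\in\ES$, the numbers $(n_{e,t},A_{e,t})$ for $t\in W_e$ and $\tau_{e,t}$ for $k_e\le t\le b_e$. We call the design \emph{anchored} if $k_e=a_e+1$ for all $e\in\ES$. This is the analogue of condition (c).

We describe a candidate timing by the shares $h_{e,t}\in[0,1]$ of new switchers among the treated, for $t\in W_e$, with $h_{e,a_e+1}=1$. It implies
\[
\lambda_{e,t}(h)=\prod_{s=t+1}^{b_e}(1-h_{e,s}),\qquad \pi_{e,t}(h)=h_{e,t}\lambda_{e,t}(h).
\]
The true timing is $h^0_{e,t}=\pi_{e,t}/\lambda_{e,t}$, set to one if $\lambda_{e,t}=0$. Since $\pi_{e,t}\tau_{e,t}=h^0_{e,t}A_{e,t}$, we have $\delta=\Psi(h^0,m)$, where
\[
\Psi(h,m)=\frac{\sum_{e\in\ES}\big(\sum_{a_e<t<k_e}n_{e,t}h_{e,t}A_{e,t}+\sum_{k_e\le t\le b_e}n_{e,t}\pi_{e,t}(h)\tau_{e,t}\big)}{\sum_{e\in\ES}\sum_{t\in W_e}n_{e,t}\pi_{e,t}(h)}.
\]
For a tolerance $\eps\ge0$, define
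\begin{align*}
H(m,\eps)&=\{h:\ |A_{e,t}-\lambda_{e,t}(h)\tau_{e,t}|\le\eps\text{ for all }e\in\ES,\ k_e\le t<b_e\},\\
\Theta(m,\eps)&=\{\Psi(h,m):h\in H(m,\eps)\}.
\end{align*}
The rate that governs Section \ref{sec:est} is
\begin{equation}\label{eq:rate}
r_G(P)=G^{-1/2}+\diam\Theta(m,G^{-1/2}).
\end{equation}

\subsection{Sharp Bounds}

These objects are explicit when $N_{g,t}$ does not depend on $t$. Let $\omega_e=n_{e,t}/\sum_{e'\in\ES}n_{e',t}$, and suppress the index $e$. For $k\le t<b$, the tolerance and monotonicity confine $\lambda_t(h)$ between
\[
L_t=\max\Big\{0,\max_{k\le s\le t}\Big(\lambda_s-\frac{\eps}{|\tau_s|}\Big)\Big\}\quad\text{and}\quad
U_t=\min\Big\{1,\min_{t\le s<b}\Big(\lambda_s+\frac{\eps}{|\tau_s|}\Big)\Big\}.
\]
Dates with $\tau_s=0$ are omitted here, and $\lambda_s=A_s/\tau_s$ at all other dates. Set $L_{k-1}=0$ and $U_b=1$. For $v\in(0,1]$, let $J(v)=\{t\in\{k,\dots,b\}:L_{t-1}<v\le U_t\}$. Define
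\begin{align*}
\delta_e^+(\eps)&=\sum_{a<t<k}A_t+\sum_{a+1<t\le k}\max\{-A_t,0\}+\int_0^1\max_{t\in J(v)}\tau_t\,dv,\\
\delta_e^-(\eps)&=\sum_{a<t<k}A_t-\sum_{a+1<t\le k}\max\{A_t,0\}+\int_0^1\min_{t\in J(v)}\tau_t\,dv,\\
w_e(\eps)&=\sum_{a+1<t\le k}|A_t|+\sum_{k\le t<b}|\tau_{t+1}-\tau_t|\,(U_t-L_t).
\end{align*}

\begin{proposition}[Identified Set]\label{P1}
Let $P\in\mathcal P_G$.

(i) $\Theta(m,0)$ is a compact interval that contains $\delta$. If $P$ has common cohort means, it is the closure of the identified set, that is, of the set of values $\delta(P')$ over all $P'\in\mathcal P_G$ that generate the same distribution of the data as $P$.

(ii) If $N_{g,t}$ does not depend on $t$, then $\Theta(m,0)=[\sum_e\omega_e\delta^-_e(0),\sum_e\omega_e\delta^+_e(0)]$, and
\[
\diam\Theta(m,0)\asymp\sum_{e\in\ES}w_e(0),\qquad r_G(P)\asymp G^{-1/2}+\sum_{e\in\ES}w_e(G^{-1/2}).
\]
If moreover $W_e=\{e-1,e\}$ and the design is anchored, the last expression is of the order in \eqref{eq:simple}.
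\end{proposition}

In an anchored design with non-zero effects, $\delta$ is therefore point identified however long the windows are. A zero effect at $t$ hides $\lambda_{e,t}$. This matters only if the effect changes in the next period and monotonicity does not already determine $\lambda_{e,t}$.

\medskip\noindent\textbf{Remark 1}: Take $W_e=\{e-1,e\}$ and suppose that no cohort is always treated. The earliest cohort $e$ then has no treated comparison group, which is why AGL report no true-switcher estimate for the first cohort in their application. With $t_1=e$, Proposition \ref{P1} shows that the effect for this cohort lies between $A_{e,e-1}$ and $A_{e,e-1}+\tau_{e,e}$, and that these bounds are sharp.

\section{Estimation of the ATE of True Switchers}\label{sec:est}

\subsection{Estimators and Confidence Interval}

The reduced form is a smooth function $m=\varphi(\E\bar V)$ of the expectation of a vector of sample averages $\bar V$, given in Appendix \ref{app:A}. Let $\widehat m=\varphi(\bar V)$. Let $\widehat\eps$ be the smallest tolerance for which $H(\widehat m,\widehat\eps)$ is nonempty. Our general estimator, which needs no tuning, is
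\[
\widetilde\delta=\min\Theta(\widehat m,\widehat\eps).
\]
In an anchored design we also use the plug-in estimator
\[
\widehat\delta=f_0(\bar V)=\frac{\sum_{e\in\ES}\sum_{t\in W_e}\widehat n_{e,t}(\widehat\lambda_{e,t}-\widehat\lambda_{e,t-1})\widehat\tau_{e,t}}{\sum_{e\in\ES}\sum_{t\in W_e}\widehat n_{e,t}(\widehat\lambda_{e,t}-\widehat\lambda_{e,t-1})},
\]
where $\widehat\lambda_{e,t}=\widehat A_{e,t}/\widehat\tau_{e,t}$ for $a_e<t<b_e$, $\widehat\lambda_{e,a_e}=0$ and $\widehat\lambda_{e,b_e}=1$. With $W_e=\{e-1,e\}$ and cell sizes constant over time, $\widehat\delta$ is the estimator of AGL.

Let $\kappa_G=1/\log G$, and let $z_u$ be the standard normal $u$-quantile. For a smooth scalar function $f$, let $\widehat\sigma_f$ be the delta-method standard deviation of Appendix \ref{app:A}, and put
\[
\mathrm{CI}_u(f)=\big[f(\bar V)\pm z_{1-u/2}(\widehat\sigma_f+\kappa_G)/\sqrt G\,\big].
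\]
Fix $0<\beta<\alpha<1$. The confidence interval $\widehat C$ is built in two steps.

\medskip\noindent\textbf{1.} Let $\widehat{\mathcal M}$ be the product of the intervals $\mathrm{CI}_{\beta/\dim m}(\varphi_j)$ over the coordinates of $m$. Let $\widehat C_0$ be the convex hull of $\bigcup_{m'\in\widehat{\mathcal M}}\Theta(m',0)$.\footnote{If a cohort is empty, or if $\widehat{\mathcal M}$ contains non-positive cohort sizes, set $\widehat C=\mathbb R$ and $\widetilde\delta=0$. The probability of this event vanishes uniformly.}

\medskip\noindent\textbf{2.} If the design is anchored and $|\widehat\tau_{e,t}|\ge\kappa_G$ for all $e\in\ES$ and $a_e<t<b_e$, set $\widehat C=\widehat C_0\cap\mathrm{CI}_{\alpha-\beta}(f_0)$. Otherwise set $\widehat C=\widehat C_0$.

\medskip We write $|\widehat C|$ for the length of the interval. The following is our main result.

\begin{proposition}[DID for True Switchers with Arbitrary Windows]\label{P2}
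Under Assumptions \ref{A1}--\ref{A4}:

(i) $\displaystyle\liminf_{G\to\infty}\inf_{P\in\mathcal P_G}P(\delta\in\widehat C)\ge1-\alpha$.

(ii) $\displaystyle\lim_{K\to\infty}\limsup_{G\to\infty}\sup_{P\in\mathcal P_G}P\big(|\widetilde\delta-\delta|+|\widehat C|>Kr_G(P)\big)=0$.

(iii) Suppose that the design is anchored and that $|\tau_{e,t}|$ stays bounded away from zero for $e\in\ES$ and $a_e<t<b_e$. Then $\widehat C\subseteq\mathrm{CI}_{\alpha-\beta}(f_0)$ with probability tending to one. If also $G\Var[\nabla f_0(\E\bar V)'\bar V]\to\sigma^2$, then
\[
\sqrt G(\widehat\delta-\delta)\stackrel d\to\mathcal N(0,\sigma^2).
\]
\end{proposition}

Parts (i) and (ii) use none of the conditions (a)--(c). Part (iii) extends Proposition 6 of AGL to windows of any length on either side of the recorded date. It also shows that robustness costs little in the regular case. There $\widehat C$ lies inside the Wald interval of level $1-\alpha+\beta$, and $\beta$ may be chosen small.

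\subsection{Optimality of the Rate}

The next result holds separately at each distribution, and not only at a least favorable one.

\begin{proposition}[Lower Bound]\label{P3}
Let $P\in\mathcal P_G$ have common cohort means, with $\Var[\dot Y_g\mid E_g]\succeq c_0I$ and $\E[\|\dot Y_g\|^4\mid E_g]\le M/2$ for all $g$, where $c_0>0$. For each $\eta\in(0,1)$ there is $c>0$, depending only on $(\eta,c_0,T,\bar N,\underline p,M)$, such that:

(i) Every interval $\mathcal C$ with coverage at least $1-\alpha$ over $\mathcal P_G$ satisfies
\[
P\big(|\mathcal C|\ge c\,r_G(P)\big)\ge1-2\alpha-\eta.
\]

(ii) There is $P'\in\mathcal P_G$ with $r_G(P')\le Cr_G(P)$ such that, under $P$ or under $P'$, every estimator errs by at least $c\,r_G(P)/2$ with probability at least $(1-\eta)/2$.
\end{proposition}

For $\alpha<1/2$, Propositions \ref{P2} and \ref{P3} show that $r_G(P)$ is the exact order of attainable precision. By \eqref{eq:simple}, the parametric rate is available in the design of AGL if and only if $|\tau_{e,e}|=O(G^{-1/2}+|\tau_{e,e-1}|)$ for every cohort. If $\tau_{e,e}=1$ and $\tau_{e,e-1}=G^{-\rho}$ with $0\le\rho\le1/2$, the optimal rate is $G^{\rho-1/2}$.

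\medskip\noindent\textbf{Remark 2}: For a fixed i.i.d.\ distribution with $N_{g,t}=1$, we have $w_e(\eps)=w_e(0)+O(\eps)$. Hence $\widetilde\delta$ is $\sqrt G$-consistent whenever $\delta$ is point identified at all.

\medskip\noindent\textbf{Remark 3}: The lower bound does not come from our weaker form of homogeneity. In the design of AGL with nonrandom $E_g$, the alternatives constructed in the proof satisfy their unit-level Assumptions 11--16.

\subsection{Efficiency in the Regular Case}

Let the groups be i.i.d.\ with $N_{g,t}=1$. Put $p_e=\Pr(E_g=e)$, $p_S=\sum_{e\in\ES}p_e$, $\Sigma_e=\Var[\dot Y_g\mid E_g=e]$ and $\delta_e=\sum_{t\in W_e}\pi_{e,t}\tau_{e,t}$. PT restricts $\mu=(\mu_e)_{e\in\mathcal E}$ to the linear space $\mathcal L$ of vectors for which, for some $\gamma^0$ and $\gamma^1$,
\begin{equation}\label{eq:L}
\mu_{e,t}=\gamma^0_t\ \text{ for }t\le a_e,\qquad \mu_{e,t}=\gamma^1_t\ \text{ for }t>\max\{b_e,t_1\}.
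\end{equation}
Let the columns of $B$ be a basis of $\mathcal L$, and let $\Omega$ be block diagonal with blocks $p_e\Sigma_e^{-1}$ and sample analogue $\widehat\Omega$. The plug-in estimator is a function $\widehat\delta=F(\widehat p,\bar\mu)$ of the sample shares and the sample cohort means $\bar\mu$. We replace these means by their GLS projection $\widehat\mu=B(B'\widehat\Omega B)^{-1}B'\widehat\Omega\bar\mu$.

\begin{proposition}[Efficiency Bound]\label{P4}
Suppose that Assumptions \ref{A1}--\ref{A4} hold with $\E\|\dot Y_g\|^4<M$, that the design is anchored, and that every $\Sigma_e$ is nonsingular. For $e\in\ES$, let $\pi_{e,t}>0$ on $W_e$ and $\tau_{e,t}\ne0$ for $a_e<t<b_e$. Then $\sqrt G(F(\widehat p,\widehat\mu)-\delta)\stackrel d\to\mathcal N(0,\sigma_*^2)$, where
\[
\sigma_*^2=\frac1{p_S^2}\sum_{e\in\ES}p_e(\delta_e-\delta)^2+\nabla_\mu F'B(B'\Omega B)^{-1}B'\nabla_\mu F.
\]
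No regular estimator has a smaller asymptotic variance.
\end{proposition}

The variance of $\widehat\delta$ has the same first term. Its second term is $\nabla_\mu F'\Omega^{-1}\nabla_\mu F$, which is at least as large.

\section{Timing Related to Treatment Effects}\label{sec:het}

We now remove Assumption \ref{A4}. Throughout this section the groups are i.i.d., $N_{g,t}=1$, and $D^*_{g,t}=\I\{t\ge S_g\}$ for a latent adoption date $S_g$.

Assumptions \ref{A1}--\ref{A3} alone do not bound $\delta$. Suppose that $0<\pi_{e,b_e}<1$ for some $e\in\ES$. In that cohort, subtract a multiple of $\I\{S_g=b_e\}-\pi_{e,b_e}$ from the unobserved outcome $Y_{g,b_e}(0)$. This changes neither the data nor PT, yet it moves $\delta$ by any desired amount. We therefore impose PT along true dates. For untreated outcomes, this is the primitive condition from which AGL derive exogeneity of recorded dates in their Proposition 1.

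\begin{assumption}[Parallel Trends along True Dates]\label{A5}
Assumption \ref{A3} holds with conditioning on $(E_g,S_g)$ in place of $E_g$.
\end{assumption}

This allows arbitrary selection on gains. With $t_1=T$, it also allows effects to depend arbitrarily on the length of exposure. Let $Z_{g,s}$ stack $X^0_{g,t}$ for $2\le t<s$ and $X^1_{g,t}$ for $t>\max\{s,t_1\}$. For $e\in\ES$, Assumption \ref{A5} gives
\begin{equation}\label{eq:mom}
\E[\I\{S_g=s\}Z_{g,s}\mid E_g=e]=0\quad(s\in W_e),\qquad \delta=\sum_{e\in\ES}\omega_e\,\E[X^0_{g,S_g}\mid E_g=e].
\end{equation}
With $\theta=(\theta_s)_{s\in W_e}$ unrestricted, define
\begin{align*}
\overline\delta_e&=\inf_\theta\E\Big[\max_{s\in W_e}(X^0_{g,s}+\theta_s'Z_{g,s})\Bigm|E_g=e\Big],\\
\underline\delta_e&=\sup_\theta\E\Big[\min_{s\in W_e}(X^0_{g,s}+\theta_s'Z_{g,s})\Bigm|E_g=e\Big].
\end{align*}
Put $\overline\delta=\sum_e\omega_e\overline\delta_e$ and $\underline\delta=\sum_e\omega_e\underline\delta_e$.

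For inference, let hats on $X$ and $Z$ indicate estimated trends. Let $\widehat C_H$ be the set of $\delta'$ for which each switching group can be given a probability vector $(w_{g,s})_{s\in W_{E_g}}$ such that, for all $e\in\ES$ and $s\in W_e$,
\begin{equation}\label{eq:LP}
\Big\|\frac1G\sum_{g:E_g=e}w_{g,s}\widehat Z_{g,s}\Big\|_\infty\le\zeta,\qquad
\Big|\frac1G\sum_{g:E_g\in\ES}\Big(\sum_sw_{g,s}\widehat X^0_{g,s}-\delta'\Big)\Big|\le\zeta.
\end{equation}
The tolerance is $\zeta=z_{1-\alpha/(2j)}(\widehat\sigma_X+\widehat\sigma_\gamma+2\kappa_G)/\sqrt G$. Here $\widehat\sigma_X^2=G^{-1}\sum_{g,d,t}(\widehat X^d_{g,t})^2$, and $\widehat\sigma_\gamma$ is the largest delta-method standard deviation of an estimated trend. The integer $j$ is the number of absolute-value constraints in \eqref{eq:LP} plus the number of trends. The endpoints of $\widehat C_H$ solve linear programs.

We say that \emph{full support} holds if, for each $e\in\ES$, there is a date $s$ with $\Pr(S_g=s\mid E_g=e)>0$ such that $\dot Y_g$ has support $\mathbb R^{T-1}$ given $(E_g,S_g)=(e,s)$.

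\begin{proposition}[True Switchers without Homogeneity]\label{P5}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A5} hold.

(i) The identified set for $\delta$ is the bounded interval $[\underline\delta,\overline\delta]$.

(ii) Under full support, $\underline\delta=\overline\delta$ if and only if the design is anchored and $\gamma^1_t=\gamma^0_t$ for all $e\in\ES$ and $a_e+1<t\le b_e$.

(iii) $\widehat C_H$ covers $\delta$ with asymptotic probability at least $1-\alpha$, uniformly over the model. At each fixed distribution, $\widehat C_H\subseteq[\underline\delta-R_G,\overline\delta+R_G]$ with $R_G=o_P(1)$. Under full support, $R_G=O_P(G^{-1/2})$.
\end{proposition}

\noindent\textbf{Remark 4}: The bounds collapse when effects are large relative to bounded noise. Let $W_e=\{e-1,e\}$ and $t_1<e$. By \eqref{eq:mom}, the effect for cohort $e$ is
\[
\E[X^0_{g,e-1}+X^0_{g,e}\mid E_g=e]-\lambda_{e,e-1}(\gamma^1_e-\gamma^0_e).
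\]
For every $u>0$, \eqref{eq:mom} also gives
\[
1-\E[(1-X^0_{g,e-1}/u)_+\mid E_g=e]\le\lambda_{e,e-1}\le\E[(1-X^1_{g,e}/u)_+\mid E_g=e].
\]
Both inequalities are equalities if $X^1_{g,e}\le u\le X^0_{g,e-1}$ for early adopters and $X^0_{g,e-1}\le u\le X^1_{g,e}$ for the others.

\section{Conclusion}\label{sec:con}

The ATE of true switchers can be studied without restricting the length or sign of dating errors, without bounding effects away from zero, and without already treated comparison groups. We have determined its identified set and the exact order of attainable precision, and we have given procedures that reach this order. Without homogeneity, point identification generally fails, but panel data still deliver sharp bounds and valid inference.

Some limits should be kept in mind. Outside the regular case, our intervals are optimal in order only, and their constants are conservative. We have not examined their finite-sample behavior. If PT for treated outcomes is also assumed at dates that lack a treated comparison group, our bounds remain valid but need not be sharp. Finally, Section \ref{sec:het} does not cover repeated cross-sections.

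\section{Appendix}

\subsection{Appendix: Additional Quantities}\label{app:A}

\emph{Sample moments.} Let $V_g$ stack $\I\{E_g=e\}N_{g,t}$ and $\I\{E_g=e\}N_{g,t}\dot Y_{g,s}$ over all $e$, $t$ and $s\ge2$. Let $\bar V$ and $\widehat\Sigma$ be the sample mean and covariance matrix of the $V_g$, and put $\widehat\sigma_f^2=\nabla f(\bar V)'\widehat\Sigma\nabla f(\bar V)$.

We estimate $\gamma^0_t$ and $\gamma^1_t$ by the $N_{g,t}$-weighted averages of $\dot Y_{g,t}$ over the groups with $a_{E_g}\ge t$ and $b_{E_g}<t$, respectively. Together with the sample analogues of $n_{e,t}$, \eqref{eq:A} and \eqref{eq:tau}, this defines a rational map $\varphi$ with $\varphi(\E\bar V)=m$. Its denominators are at least $\underline p$ at $\E\bar V$. Hence $\varphi$ and its first two derivatives are bounded by $C$ on a ball of fixed radius around $\E\bar V$.

\medskip\noindent\emph{Coordinates for the timing.} Let $x=(h_{e,t})_{t\le k_e}$ and $y=(\lambda_{e,t}(h))_{k_e\le t\le b_e}$. For each cohort, and whatever the value of $x$, the vector $y$ ranges over all nondecreasing sequences in $[0,1]$ that end in one. Suppressing $e$,
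\[
\pi_t(h)=x_ty_k\prod_{s=t+1}^k(1-x_s)\quad(t\le k),\qquad \pi_t(h)=y_t-y_{t-1}\quad(t>k).
\]
Thus $\Psi$ is a continuous function of $(x,y)$. For fixed $x$, its numerator and its denominator $Q(x,y)\in[\underline p,\bar N]$ are affine in $y$. Let $y^0$ be the true value. By \eqref{eq:A}, $h\in H(m,\eps)$ if and only if $y$ lies in the compact convex set
\[
\mathcal Y(\eps)=\{y:\ |y_{e,t}-y^0_{e,t}|\,|\tau_{e,t}|\le\eps\text{ for all }e\in\ES,\ k_e\le t<b_e\}.
\]

\medskip\noindent\emph{The two definitions of $\delta$.} Suppose that $\E\Delta_{i,g,t}^2\le C$. Write $\delta=\E X/\E N$, where $X=\sum S^*\Delta$ and $N=\sum S^*$, and put $R=X-\delta N$. Then $\E R=0$ and $\E N\ge\underline pG$, and both $R$ and $N$ have variance $O(G)$. On $\mathcal B=\{N\ge\E N/2\}$,
\[
\frac XN-\delta=\frac R{\E N}-\frac{R(N-\E N)}{N\,\E N},
\]
and the last term has expected absolute value $O(1/G)$ on $\mathcal B$. By Hoeffding's inequality, $\Pr(\mathcal B^c)$ is exponentially small. By the Cauchy--Schwarz inequality, so are $\E[R\,\I_{\mathcal B}]=-\E[R\,\I_{\mathcal B^c}]$ and $\E[|X/N-\delta|\,\I_{\mathcal B^c}]$, where $0/0=0$. Hence $\E[X/N]=\delta+O(1/G)$.

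\subsection{Appendix: Proofs}

\begin{lemma}[Scaling and Stability]\label{L1}
Let $P\in\mathcal P_G$ and $\eps\ge0$.

(i) $\Theta(m,\eps)$ is a compact interval that contains $\delta$.

(ii) For $K\ge1$, $\diam\Theta(m,K\eps)\le CK\diam\Theta(m,\eps)$.

(iii) If $\|m'-m\|_\infty\le\xi\le\underline p/2$, then $H(m',\eps)\subseteq H(m,\eps+2\xi)$, and every point of $\Theta(m',\eps)$ is within $C\xi$ of $\Theta(m,\eps+2\xi)$.
\end{lemma}

\begin{proof}
In the coordinates $(x,y)$, the set $\Theta(m,\eps)$ is the continuous image of a compact convex set that contains the truth. This proves (i).

For (ii), let $y\in\mathcal Y(K\eps)$ and put $y'=y^0+(y-y^0)/K\in\mathcal Y(\eps)$. The function $Q(x,\cdot)\{\Psi(x,\cdot)-\Psi(x,y^0)\}$ is affine and vanishes at $y^0$. Therefore
\[
|\Psi(x,y)-\Psi(x,y^0)|=K\frac{Q(x,y')}{Q(x,y)}|\Psi(x,y')-\Psi(x,y^0)|\le\frac{K\bar N}{\underline p}\diam\Theta(m,\eps).
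\]
Since $\Psi(x,y^0)\in\Theta(m,\eps)$, part (ii) follows with $C=1+2\bar N/\underline p$.

For (iii), the inclusion holds because $0\le\lambda_{e,t}(h)\le1$. Moreover, $m$ is bounded and the denominator of $\Psi(h,m')$ is at least $\underline p/2$. Hence $|\Psi(h,m')-\Psi(h,m)|\le C\xi$ for all $h$.
\end{proof}

\begin{lemma}[Construction of Latent Variables]\label{L2}
Let a distribution of the data satisfy Assumption \ref{A1} and have common cohort means $\mu$ that obey \eqref{eq:L}. For each $e\in\ES$, let $\lambda_{e,\cdot}$ be a distribution function supported on $W_e$, and let $(\tau_{e,t})_{t\in W_e}$ satisfy
\begin{equation}\label{eq:constr}
\sum_{s=a_e+1}^t(\mu_{e,s}-\gamma^0_s)=\lambda_{e,t}\tau_{e,t}\ \ (t\in W_e),\qquad
\tau_{e,t}-\tau_{e,t-1}=\gamma^1_t-\gamma^0_t\ \ (k_e<t\le b_e).
\end{equation}
Then some $P\in\mathcal P_G$ generates these data and has these values of $\lambda$ and $\tau$.
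\end{lemma}

\begin{proof}
Extend $\tau_{e,\cdot}$ to all dates through the increments
\[
\tau_{e,t}-\tau_{e,t-1}=\begin{cases}\mu_{e,t}-\gamma^0_t,&t>b_e,\\ \gamma^1_t-\gamma^0_t,&t_1<t\le a_e+1,\\ 0,&t\le\min\{t_1,a_e+1\}.\end{cases}
\]
For the other cohorts, use the same rule starting from $\tau_{e,1}=0$. By \eqref{eq:L} and \eqref{eq:constr}, every increment with $t>t_1$ equals $\gamma^1_t-\gamma^0_t$.

Given $E_g=e$, draw a date $S_g$ from $\lambda_{e,\cdot}$ independently of all outcomes, with $S_g=1$ for always treated and $S_g=\infty$ for never treated groups. Set $D^*_{i,g,t}=\I\{t\ge S_g\}$, $S^*_{i,g,t}=\I\{t=S_g\}$ and
\[
Y_{i,g,t}(d)=Y_{i,g,t}+(d-D^*_{i,g,t})\tau_{e,t}.
\]
Assumptions \ref{A2} and \ref{A4} are immediate. The mean untreated trend in cohort $e$ is $\mu_{e,t}-\lambda_{e,t}\tau_{e,t}+\lambda_{e,t-1}\tau_{e,t-1}$. It equals $\gamma^0_t$ by \eqref{eq:L} for $t\le a_e$, by \eqref{eq:constr} on $W_e$, and by construction for $t>b_e$. The mean treated trend is then $\gamma^1_t$ for $t>t_1$.
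\end{proof}

\begin{lemma}[Tilting]\label{L3}
Let $\E Z=0$, $\Var Z\succeq c_0I$ and $\E\|Z\|^4\le M'$, and let $R^2\ge2M'/c_0$. Put
\[
q=Z\I\{\|Z\|\le R\}-\E[Z\I\{\|Z\|\le R\}],\qquad\Gamma=\E[Zq'].
\]
If $\|v\|\le c_0/(4R)$, then $1+q'\Gamma^{-1}v$ is a probability density under which $Z$ has mean $v$. It differs from one by at most $4R\|v\|/c_0$.
\end{lemma}

\begin{proof}
We have $\Gamma=\E[ZZ'\I\{\|Z\|\le R\}]\succeq(c_0-M'/R^2)I\succeq c_0I/2$. Also $\|q\|\le2R$, $\E q=0$ and $\E[Z(1+q'\Gamma^{-1}v)]=v$.
\end{proof}

\begin{lemma}[Normal Approximation]\label{L4}
Consider any sequence of distributions satisfying Assumption \ref{A1}. Let $\ell_G$ denote a constant times a fixed power of $\log G$, and fix $u\in(0,1)$.

(i) Let $\xi_g$ be independent and centered, with $\E|\xi_g|^3\le\ell_G$, and put $\sigma^2=G^{-1}\sum_g\E\xi_g^2$. If $\widehat\sigma\ge\sigma-o_P(\kappa_G)$ and $R=o_P(\kappa_G)$, then
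\[
\limsup_G\Pr\Big(\Big|G^{-1/2}\sum_g\xi_g+R\Big|>z_{1-u/2}(\widehat\sigma+\kappa_G)\Big)\le u.
\]

(ii) Let the first two derivatives of $f$ be bounded by $\ell_G$ on the ball of radius $\kappa_G^3$ around $\E\bar V$. Then
\[
\sqrt G\{f(\bar V)-f(\E\bar V)\}=G^{-1/2}\sum_g\nabla f(\E\bar V)'(V_g-\E V_g)+O_P(\ell_G/\sqrt G),
\]
and $\mathrm{CI}_u(f)$ covers $f(\E\bar V)$ with asymptotic probability at least $1-u$.
\end{lemma}

\begin{proof}
(i) Up to an event of vanishing probability, the displayed event implies $|G^{-1/2}\sum_g\xi_g|>z_{1-u/2}(\sigma+\kappa_G/2)$. If $\sigma\ge\kappa_G^2$, the Berry--Esseen theorem bounds the probability of this by $u+O(\ell_G\kappa_G^{-6}G^{-1/2})$. Otherwise Chebyshev's inequality bounds it by $O(\kappa_G^2)$.

(ii) Since $\bar V-\E\bar V=O_P(G^{-1/2})$, the expansion follows from Taylor's theorem. The fourth moments give $\widehat\Sigma=\bar\Sigma+O_P(G^{-1/2})$, where
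\[
\bar\Sigma=G^{-1}\sum_g\E[(V_g-\E\bar V)(V_g-\E\bar V)']\succeq G^{-1}\sum_g\Var V_g.
\]
Let $\sigma$ be the standard deviation of the linear term. Then $\widehat\sigma_f^2\ge\sigma^2-O_P(\ell_G^2/\sqrt G)$, so part (i) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
(i) The data determine $m$. By Lemma \ref{L1}(i), the identified set therefore lies in the compact interval $\Theta(m,0)$.

For the converse, let $H^\circ(\eps)$ consist of those $h\in H(m,\eps)$ for which $\lambda_{e,t}(h)>0$ whenever $t<k_e$ and $A_{e,t}\ne0$. We claim that $\Psi(H^\circ(\eps),m)$ is dense in $\Theta(m,\eps)$. Given $(x,y)$ and $\nu\in(0,1)$, replace $y$ by $(1-\nu)y+\nu y^0\in\mathcal Y(\eps)$, and replace $x_{e,t}$ by $(1-\nu)x_{e,t}$ for $t>a_e+1$. If $A_{e,t}\ne0$ for some $t<k_e$, then $y^0_{e,k_e}\ge\lambda_{e,t}>0$. The new timing therefore lies in $H^\circ(\eps)$, and letting $\nu\downarrow0$ proves the claim.

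For $h\in H^\circ(\eps)$, define
\begin{equation}\label{eq:alt}
\lambda'_{e,t}=\lambda_{e,t}(h),\qquad\tau'_{e,t}=\begin{cases}A_{e,t}/\lambda_{e,t}(h),&t<k_e,\\ \tau_{e,t},&t\ge k_e,\end{cases}
\end{equation}
with $0/0=0$. The ATE of true switchers implied by $(\lambda',\tau')$ is exactly $\Psi(h,m)$. Under common cohort means, PT gives \eqref{eq:L}, and \eqref{eq:tau} gives the second part of \eqref{eq:constr} for $\tau'$. If $\eps=0$, the first part holds as well, because $\lambda'_{e,t}\tau'_{e,t}=A_{e,t}$. Lemma \ref{L2} then yields an observationally equivalent $P'$ with $\delta(P')=\Psi(h,m)$.

(ii) Now $\Psi$ is an $\omega$-weighted sum of cohort terms whose arguments vary independently. Fix a cohort and let $s(v)=\min\{t\ge k:y_t\ge v\}$. Its term equals
\begin{equation}\label{eq:term}
\sum_{a<t<k}A_t-\sum_{a+1<t\le k}(1-x_t)A_t+\int_0^1\tau_{s(v)}\,dv+(1-x_k)(A_k-y_k\tau_k).
\end{equation}
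The last summand is at most $\eps$ in absolute value. The second is maximized and minimized coordinate by coordinate.

It remains to optimize the integral. A nondecreasing $y$ is admissible if and only if $L_t\le y_t\le U_t$ for $k\le t<b$. This implies $s(v)\in J(v)$, so $J(v)$ is nonempty. Conversely, take a nondecreasing selection $s(v)\in J(v)$ and set $y_t=\operatorname{Leb}\{v:s(v)\le t\}$. This $y$ is admissible, since $v\le L_t$ forces $s(v)\le t$ and $v>U_t$ forces $s(v)>t$.

Each $J(v)$ is an integer interval, and both of its endpoints are nondecreasing in $v$. Let $s^+(v)$ be the smallest maximizer of $\tau_t$ on $J(v)$. Suppose that $v<v'$ and $s^+(v')<s^+(v)$. Then both dates lie in $J(v)\cap J(v')$, which gives $\tau_{s^+(v')}<\tau_{s^+(v)}\le\tau_{s^+(v')}$, a contradiction. So $s^+$ is nondecreasing, and the pointwise maximum is attained. The same holds for the minimum. Consequently, the endpoints of $\Theta(m,\eps)$ are within $\eps$ of $\sum_e\omega_e\delta_e^\pm(\eps)$.

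The oscillation of $\tau$ on $J(v)$ lies between $1/T$ times and once the sum of $|\tau_{t+1}-\tau_t|$ over the pairs $\{t,t+1\}\subseteq J(v)$. Such a pair lies in $J(v)$ exactly when $L_t<v\le U_t$. Integrating over $v$ gives $w_e(\eps)/T\le\delta_e^+(\eps)-\delta_e^-(\eps)\le w_e(\eps)$. As $\omega_e\ge\underline p/\bar N$, both order statements follow.

In the anchored one-period design, $U_{e-1}-L_{e-1}$ lies between $u$ and $2u$, where
\[
u=\min\{1,\eps/|\tau_{e,e-1}|\}\asymp(1+|\tau_{e,e-1}|/\eps)^{-1}.
\]
Since $|\tau_{e,e-1}|u\le\eps$, we obtain $\eps+w_e(\eps)\asymp\eps+|\tau_{e,e}|u$, which is \eqref{eq:simple}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
It suffices to argue along arbitrary sequences $P_G\in\mathcal P_G$.

(i) By Lemma \ref{L4}(ii) and the union bound, $m\in\widehat{\mathcal M}$ with asymptotic probability at least $1-\beta$. On this event, $\delta\in\Theta(m,0)\subseteq\widehat C_0$. It remains to bound the probability that the Wald interval is used and misses $\delta$. Let $\underline\tau$ be the minimum of $|\tau_{e,t}|$ over $e\in\ES$ and $a_e<t<b_e$.

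Along a subsequence with $\underline\tau<\kappa_G/2$, the Wald interval is used with probability tending to zero, because $\widehat m-m=O_P(G^{-1/2})$. Along a subsequence with $\underline\tau\ge\kappa_G/2$, we have $f_0(\E\bar V)=\delta$. For large $G$, on the ball of radius $\kappa_G^3$ around $\E\bar V$, the effects that appear as denominators exceed $\kappa_G/4$ in absolute value. The ratios $A/\tau$ are then within $C\kappa_G^2$ of the true $\lambda$, so the denominator of $f_0$ is at least $\underline p/2$. The first two derivatives of $f_0$ are thus bounded by a power of $\log G$. By Lemma \ref{L4}(ii), the Wald interval misses $\delta$ with asymptotic probability at most $\alpha-\beta$.

(ii) Let $\xi=\sup_{m'\in\widehat{\mathcal M}}\|m'-m\|_\infty$. The derivatives of $\varphi$ are bounded and $\widehat\Sigma=O_P(1)$, so $\xi=O_P(G^{-1/2})$. Work on the event $\xi\le\underline p/2$. By Lemma \ref{L1}(iii), $\widehat C_0$ lies within $C\xi$ of the interval $\Theta(m,2\xi)$. Next, $h^0\in H(\widehat m,2\xi)$, so $\widehat\eps\le2\xi$. Hence $\widetilde\delta$ lies within $C\xi$ of $\Theta(m,4\xi)$, which contains $\delta$. Lemma \ref{L1}(ii) now gives
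\[
|\widetilde\delta-\delta|+|\widehat C|\le2\diam\Theta(m,4\xi)+C\xi\le C(1+\sqrt G\,\xi)\,r_G(P).
\]

(iii) The condition in Step 2 holds with probability tending to one, and $f_0$ has bounded derivatives near $\E\bar V$. The limit follows from the expansion in Lemma \ref{L4}(ii), by Lyapunov's theorem if $\sigma>0$ and by Chebyshev's inequality if $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $\eps=c_1/\sqrt G$, where $c_1\le1$ will be chosen small. We consider two alternatives $(\lambda',\tau')$.

For the first, use the density claim in the proof of Proposition \ref{P1} to choose $h\in H^\circ(\eps)$ with $|\Psi(h,m)-\delta|\ge\diam\Theta(m,\eps)/3$, and take \eqref{eq:alt}. For the second, take $\lambda'=\lambda$ and $\tau'_{e,t}=\tau_{e,t}+\eps$ on all windows, which raises the ATE by exactly $\eps$. By Lemma \ref{L1}(ii), $\diam\Theta(m,G^{-1/2})\le(C/c_1)\diam\Theta(m,\eps)$. One of the two alternatives therefore moves the ATE by at least $c\,r_G(P)$, where $c$ is a constant multiple of $c_1$. Fix that alternative.

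In both cases $|\lambda'_{e,t}\tau'_{e,t}-A_{e,t}|\le\eps$ on $W_e$. Define $\mu'_{e,t}$ on $W_e$ by the first part of \eqref{eq:constr}, with $(\lambda',\tau')$ in place of $(\lambda,\tau)$. Leave all other means unchanged. Then $\mu'$ obeys \eqref{eq:L}, both parts of \eqref{eq:constr} hold, and $\|\mu'_e-\mu_e\|\le2\sqrt T\eps$.

Keep the law of $E_g$. Given $E_g=e$, tilt the law of the data of group $g$ by Lemma \ref{L3}, with $Z=\dot Y_g-\mu_e$, $M'=8M$, $R^2=16M/c_0$ and $v=\mu'_e-\mu_e$. For small $c_1$ the densities are at most two, so Assumption \ref{A1} is preserved. Lemma \ref{L2} provides $P'\in\mathcal P_G$ that generates the tilted data, and $|\delta(P')-\delta(P)|\ge c\,r_G(P)$. The reduced form of $P'$ is within $\eps$ of $m$, so Lemma \ref{L1} gives $r_G(P')\le Cr_G(P)$.

Each group's density differs from one by at most $C_1\eps$, where $C_1$ depends only on $(c_0,T,M)$. By independence, the $\chi^2$ divergence between the two laws of the sample is at most
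\[
(1+C_1^2\eps^2)^G-1\le\exp(C_1^2c_1^2)-1.
\]
For small $c_1$, their total variation distance is thus at most $\eta$.

Under $P$, the interval $\mathcal C$ contains $\delta(P)$ with probability at least $1-\alpha$, and it contains $\delta(P')$ with probability at least $1-\alpha-\eta$. This proves (i). No estimate is at distance less than $c\,r_G(P)/2$ from both values. The two error probabilities in (ii) therefore sum to at least $1-\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
The function $F$ is smooth near $(p,\mu)$. For mean vectors in $\mathcal L$, the trends do not depend on the cohort weights. Hence $\partial F/\partial p_e=\I\{e\in\ES\}(\delta_e-\delta)/p_S$. Since $\mu\in\mathcal L$, we have $\widehat\mu-\mu=B(B'\widehat\Omega B)^{-1}B'\widehat\Omega(\bar\mu-\mu)$. By the delta method, the estimator is asymptotically linear with influence function
\[
\psi=\I\{E_g\in\ES\}\frac{\delta_{E_g}-\delta}{p_S}+(v^*_{E_g})'\Sigma_{E_g}^{-1}(\dot Y_g-\mu_{E_g}),
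\]
where $v^*=B(B'\Omega B)^{-1}B'\nabla_\mu F\in\mathcal L$. The two terms are orthogonal, and $\E\psi^2=\sigma_*^2$.

For the bound, take $u$ with $\E u(E_g)=0$ and take $v\in\mathcal L$. With $q_e$ and $\Gamma_e$ from Lemma \ref{L3}, consider the densities
\[
(1+\nu u(E_g))(1+\nu q_{E_g}'\Gamma_{E_g}^{-1}v_{E_g}).
\]
They give cohort shares $p_e(1+\nu u(e))$ and means $\mu+\nu v\in\mathcal L$. For small $|\nu|$, the ratios $A/\tau$ computed from these means by \eqref{eq:A} and \eqref{eq:tau} remain strictly increasing and in $(0,1)$. By Lemma \ref{L2}, the path stays in the model. Its score is $s=u(E_g)+q_{E_g}'\Gamma_{E_g}^{-1}v_{E_g}$, and the derivative of $\delta$ along it is
\[
\sum_e\frac{\partial F}{\partial p_e}p_eu(e)+\nabla_\mu F'v=\E[\psi s],
\]
because $(v^*)'\Omega v=\nabla_\mu F'v$ for $v\in\mathcal L$. Now let $u$ be the first term of $\psi$ and let $v=v^*$. As $R\to\infty$, the score converges to $\psi$ in $L^2$. So $\psi$ is a gradient that lies in the closure of the tangent set, and it is the efficient influence function. By the convolution theorem \citep[Theorem 25.20]{vdV}, every regular estimator has asymptotic variance at least $\E\psi^2$.
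\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
In parts (i) and (ii) we fix $e\in\ES$, condition on $E_g=e$, and drop the index $g$. The trends are identified from the cohorts described in Section \ref{sec:id}.

(i) Call a measurable probability vector $(w_s(\dot Y))_{s\in W_e}$ feasible if $\E[w_sZ_s]=0$ for all $s$. By \eqref{eq:mom}, $w_s=\Pr(S=s\mid\dot Y)$ is feasible, and the cohort's effect is $\E\sum_sw_sX^0_s$.

Conversely, given a feasible $w$, draw $S$ from $w(\dot Y)$. Keep the observed outcomes and set
\[
Y_t(0)=Y_{S-1}+\sum_{u=S}^t\gamma^0_u\quad(t\ge S),\qquad Y_t(1)=Y_S-\sum_{u=t+1}^S\gamma^1_u\quad(t<S),
\]
with $\gamma^1_u=0$ for $u\le t_1$. The constructed increments equal the trends exactly. The observed increments that Assumption \ref{A5} restricts have the right conditional means by feasibility. So Assumption \ref{A5} holds, and the effect at the switching date is $X^0_S$. This can be done separately in each switching cohort.

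Let $\mathcal K$ be the set of vectors $(\E\sum_sw_sX^0_s,(\E[w_sZ_s])_s)$ as $w$ ranges over all measurable probability vectors. These $w$ form a weakly compact convex subset of $L^2$, so $\mathcal K$ is compact and convex. The attainable effects form the compact interval $\{x:(x,0)\in\mathcal K\}$. For a bilinear function on a product of convex sets, one of which is compact, the minimax theorem \citep{Sion} allows the two optimizations to be interchanged. Hence
\[
\max_{(x,0)\in\mathcal K}x=\max_{(x,z)\in\mathcal K}\inf_\theta(x+\theta'z)=\inf_\theta\max_{(x,z)\in\mathcal K}(x+\theta'z)=\overline\delta_e.
\]
The last step maximizes over $w$ pointwise. The lower endpoint is symmetric.

(ii) Let $s_0$ be the date with full support. Write $l_s=\theta_s'Z_s$, an affine function of $\dot Y$. Let $\mathcal N$ be the subspace of those $\theta$ for which all the $l_s$ coincide. We first show that
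\begin{equation}\label{eq:N}
l_{s_0}\ge l_s\text{ on }\mathbb R^{T-1}\text{ for all }s\in W_e\quad\Longrightarrow\quad\theta\in\mathcal N.
\end{equation}
Affine functions that are ordered everywhere have the same linear part. For $t\in W_e$, the function $l_t$ does not involve $\dot Y_t$, so the common linear part involves no date in $W_e$. A date outside $W_e$ enters every $Z_s$ with the same centering, or enters none. The constants therefore agree too, which proves \eqref{eq:N}.

Next we show that the dual optima are attained. By \eqref{eq:mom}, $\E\max_sl_s\ge\E l_S=0$. Equality forces $l_{s_0}\ge l_s$ almost surely on $\{S=s_0\}$, hence everywhere, and hence $\theta\in\mathcal N$. By continuity and positive homogeneity, $\E\max_sl_s\ge c\|\theta\|$ on $\mathcal N^\perp$ for some $c>0$. The objective that defines $\overline\delta_e$ is thus coercive on $\mathcal N^\perp$. It is unchanged by adding an element of $\mathcal N$, because $\E l_S=0$. So it has a minimizer $\theta^+$. Likewise, $\underline\delta_e$ is attained at some $\theta^-$.

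Suppose that $\underline\delta_e=\overline\delta_e$. Both then equal $\E[X^0_S+l^\pm_S]$, so $S$ attains the maximum and the minimum in the two objectives almost surely. By full support, for all $s$ and everywhere,
\[
X^0_{s_0}+l^+_{s_0}\ge X^0_s+l^+_s,\qquad X^0_{s_0}+l^-_{s_0}\le X^0_s+l^-_s.
\]
Subtracting and applying \eqref{eq:N} gives $\theta^+-\theta^-\in\mathcal N$. Both inequalities are then equalities, so $X^0_s+l^+_s$ is the same affine function for all $s\in W_e$. Taking $s=t$ shows that its coefficient on $\dot Y_t$ is one for each $t\in W_e$. Taking $s=a_e+1$ then requires $t>t_1$ for all $a_e+1<t\le b_e$, which means $k_e=a_e+1$. Comparing the constants for $s=t-1$ and $s=t$ gives $\gamma^1_t=\gamma^0_t$.

Conversely, under these conditions \eqref{eq:mom} shows that the cohort's effect is the identified quantity $\E\sum_{t\in W_e}X^0_t$.

(iii) Take $w_{g,s}=\I\{S_g=s\}$ and $\delta'=\delta$ in \eqref{eq:LP}. With the true trends in place of the estimated ones, each scalar expression is an average of i.i.d.\ centered variables, by \eqref{eq:mom}. These have bounded third moments and variance at most $\sigma_X^2=\E\sum_{d,t}(X^d_{g,t})^2$. Estimating the trends changes each expression by at most $\max_{d,t}|\widehat\gamma^d_t-\gamma^d_t|$. Also $\widehat\sigma_X^2=\sigma_X^2+O_P(G^{-1/2})$, uniformly over the model. Apply Lemma \ref{L4}(i) to each average and Lemma \ref{L4}(ii) to each trend, with $u=\alpha/j$. By the union bound, all the constraints hold with asymptotic probability at least $1-\alpha$, uniformly over the model.

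Finally, fix multipliers $\theta=(\theta_{e,s})$ and let $\widehat p_S$ be the sample share of switching groups. Every $\delta'\in\widehat C_H$ satisfies
\[
\widehat p_S\,\delta'\le\frac1G\sum_{g:E_g\in\ES}\max_{s\in W_{E_g}}\big(\widehat X^0_{g,s}+\theta_{E_g,s}'\widehat Z_{g,s}\big)+(1+\|\theta\|_1)\zeta.
\]
The maximum is Lipschitz in the trends, and $\zeta=O_P(G^{-1/2})$. Hence $\sup\widehat C_H$ is at most the $\omega$-weighted dual objective at $\theta$ plus $O_P(G^{-1/2})$. Nearly optimal multipliers give $\sup\widehat C_H\le\overline\delta+o_P(1)$. Under full support, the minimizers $\theta^+$ from part (ii) give $\sup\widehat C_H\le\overline\delta+O_P(G^{-1/2})$. The lower endpoint is symmetric.
\end{proof}

\end{document}
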